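\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\def\dd{{\rm d}}\def\e{{\rm e}}\def\de{\partial}\def\eps{\varepsilon}
\def\RR{\mathbb{R}}\def\TT{\mathbb{T}}\def\ZZ{\mathbb{Z}}
\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}\def\Pm{\mathrm{Pr}_{\mathrm m}}
\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cK{\mathcal K}\def\cS{\mathcal S}\def\cV{\mathcal V}
\def\sA{\mathsf A}\def\sB{\mathsf B}\def\sg{\mathsf g}\def\sa{\mathsf a}\def\dirac{\mathbf d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\title[Subcritical transition for Couette flow in 2D MHD]{Subcritical transition for the 2D Couette flow in a homogeneous magnetic field via drifting waves}
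\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Couette flow $(y,0)$ in a homogeneous magnetic field $(\beta,0)$ on $\TT\times\RR$ is linearly stable for every viscosity $\nu>0$ and resistivity $\mu>0$. We prove that it need not be globally stable. If $\nu^{1/2}\ll|\beta|\ll\nu^{1/3}$ and the magnetic Prandtl number $\nu/\mu$ is large, the unforced equations have smooth finite-energy perturbations that never return to a laminar flow. They keep their shape and drift across the shear at constant speed. As $\mu\to0$, their size is $O(\mu^{1/6})$ in $L^\infty$ and $O(\mu^{(1-s)/3})$ in $H^s$, $0\le s\le1$. This gives a lower bound on the stability threshold exponent through solutions that do not relaminarize, which is impossible for the 2D Navier--Stokes equations on the same domain. The result extends to fields of any strength in long channels, and to fields of any strength with irrational direction on $\TT\times\RR\times\TT$.
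\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the channel $\TT\times\RR$, with $\TT=\RR/2\pi\ZZ$, a conducting incompressible fluid obeys the Navier--Stokes magnetohydrodynamics (NS--MHD) system
\begin{equation}\label{MHD}
\begin{cases}
\de_t\tilde u+\tilde u\cdot\nabla\tilde u-\tilde b\cdot\nabla\tilde b+\nabla\tilde p=\nu\Delta\tilde u,\\
\de_t\tilde b+\tilde u\cdot\nabla\tilde b-\tilde b\cdot\nabla\tilde u=\mu\Delta\tilde b,\\
\nabla\cdot\tilde u=\nabla\cdot\tilde b=0.
\end{cases}
\end{equation}
The ratio $\Pm=\nu/\mu$ of viscosity to resistivity is the magnetic Prandtl number. We study the equilibrium
\begin{equation}\label{couette}
u_E=(y,0),\qquad b_E=(\beta,0).
\end{equation}
It is linearly stable: under the linearized flow, the $x$-dependent parts of the vorticity and current are $O(\exp(t-\min\{\nu,\mu\}t^3/12))$ in $L^2$.

Kelvin \cite{Kelvin} proposed that linearly stable flows break down because their basin of attraction shrinks with the dissipation. The stability threshold problem \cite{BGM} makes this quantitative. In the form posed for \eqref{couette} by Dolce \cite{Dolce}, it asks for the least $\gamma$ such that perturbations of size $\nu^\gamma$ in $H^s$ stay small and return to a laminar flow. Behind it lies a more basic question.

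\medskip
\begin{quote}\textbf{Subcritical transition}: are there smooth finite-energy perturbations of \eqref{couette} that never return to a laminar flow? Can their size tend to zero with the dissipation?\end{quote}
\medskip

\noindent For the Navier--Stokes equations on $\TT\times\RR$ the answer is no, because the vorticity of the perturbation solves an advection--diffusion equation and decays.

For \eqref{MHD}, most of the literature concerns stability. Dolce \cite{Dolce} proved it at size $\nu^{2/3}$ when $|\beta|>1/2$ and $\mu^3\lesssim\nu\le\mu$. Other Prandtl numbers were treated by Knobel \cite{KnobelNR} and by Wang and Zhang \cite{WZ}. For $\nu=\mu$ the exponent was lowered to $1/3$, by Knobel \cite{KnobelEcho} up to a logarithm and by Wu, Yu and Zhu \cite{WYZ} without it for $|\beta|\ge2/3$. The 3D problem was first studied by Liss \cite{Liss}. Growth and norm inflation on long finite time intervals are proved in \cite{KnobelNR,KnobelIdeal,DKZ}, but such results do not exclude eventual relaminarization.

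The evidence that transition does occur in 2D MHD is numerical. Mamatsashvili et al.\ \cite{MGCH} observed self-sustained turbulence around \eqref{couette}. For 3D Navier--Stokes, non-laminar steady states of Couette flow were computed by Nagata \cite{Nagata}, described asymptotically by Hall and Sherwin \cite{HS}, and constructed in the recent preprint \cite{TT}. Deguchi \cite{Deguchi} gave a formal theory of their MHD analogues. These states depend on all three variables.

We write $\tilde u=u_E+u$ and $\tilde b=b_E+b$, with $u=\nabla^\perp\psi$, $b=\nabla^\perp\phi$ and $\nabla^\perp=(-\de_y,\de_x)$. With $\{F,G\}=F_xG_y-F_yG_x$, the perturbation satisfies
\begin{equation}\label{pert}
\begin{cases}
(\de_t+y\de_x-\nu\Delta)\Delta\psi-\beta\de_x\Delta\phi=\{\phi,\Delta\phi\}-\{\psi,\Delta\psi\},\\
(\de_t+y\de_x-\mu\Delta)\phi-\beta\de_x\psi=-\{\psi,\phi\}.
\end{cases}
\end{equation}
Our main result answers both questions affirmatively.

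\begin{theorem}\label{th:main}
There are universal constants $N_0,c_0>0$, and for each $N\ge N_0$ constants $\mathrm{Pr}_N$ and $C_N$, with the following property. Let $\nu,\mu>0$ and $\beta\in\RR$ satisfy
\begin{equation}\label{hyp}
\beta^2=N\nu,\qquad |\beta|^3\le c_0\nu,\qquad \Pm\ge\mathrm{Pr}_N .
\end{equation}
Then there are $V>0$ and divergence-free fields $U,B\in\bigcap_{s}H^s(\TT\times\RR)$, with $\de_xU\not\equiv0$, such that
\begin{equation}\label{drift}
(u,b)(t,x,y)=(U,B)\big(x-\tfrac12Vt^2,\,y-Vt\big)
\end{equation}
gives a solution $(u_E+u,b_E+b)$ of \eqref{MHD} for all $t\in\RR$. Moreover, for $0\le s\le1$,
\begin{equation}\label{size}
\norm{(U,B)}_{L^\infty}\le C_N\,\nu^{\frac12}\,\Pm^{-\frac16},\qquad
\norm{(U,B)}_{H^s}\le C_N\,\nu^{\frac34-\frac s2}\,\Pm^{-\frac{1-s}3}.
\end{equation}
\end{theorem}

We call \eqref{drift} a \emph{drifting wave}. The Sobolev norms of its $x$-dependent part are positive and constant in time, so it approaches no shear flow. For fixed $\beta,\nu$ as in \eqref{hyp} and $s<1$, the largest $H^s$ ball in the basin of \eqref{couette} therefore has radius $O(\mu^{(1-s)/3})$ as $\mu\to0$. One may also fix $N$ and $\Pm$ and let $\nu\to0$. The waves then tend to zero in $L^\infty\cap H^1$.

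The upper bound on $\beta$ reflects the length of the channel. For period $2\pi L$ it becomes $|\beta|^3\le c_0\nu L$, by scaling. So every $\beta\ne0$ is covered if $\nu\le\beta^2/N_0$ and the channel is long enough. In three dimensions no long box is needed.

\begin{corollary}\label{cor:3D}
Consider \eqref{MHD} on $\TT\times\RR\times\TT$ around $u_E=(y,0,0)$ and $b_E=(\beta_1,0,\beta_3)$, with $\beta_1/\beta_3$ irrational. There is a universal $\mathrm{Pr}_0$ such that, for $\nu\le\nu(b_E)$ and $\Pm\ge\mathrm{Pr}_0$, some global smooth finite-energy perturbation has $x$-dependent part bounded away from zero in $L^2$ for all $t\ge0$. Its initial datum satisfies \eqref{size} with a constant depending only on $b_E$.
\end{corollary}

Thus, for any such field and any fixed $\Pm\ge\mathrm{Pr}_0$, the threshold exponent in $H^s$ is at least $3/4-s/2$ for $0\le s\le1$.

\subsection*{Proof strategy:}
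Let $\delta=\mu^{1/3}$ and take $V=v\delta^2$. In the frame of \eqref{drift} the problem is stationary, and the magnetic perturbation concentrates in a layer $|y|\lesssim\delta$. A vertical velocity $\delta^2f_x(x)$ at $y=0$ stretches the field lines in the layer. The tension $\int(b^1)^2\dd y$ then varies along the layer and exerts a tangential force on the fluid. This force drives a new vertical velocity at $y=0$. We look for a fixed point of this loop, which raises three difficulties.
\begin{enumerate}
\item There is no neutral linear mode to bifurcate from. Instead, the small parameter comes from the gain of the loop, which is of order $\delta^{-1}$. The first harmonic $\alpha$ of $f$ approximately solves
\begin{equation}\label{amp}
\alpha=\delta^{-1}g_1\,c(v)\,\alpha^3 .
\end{equation}
Here $g_k\in\RR$ is the linear response of mode $k$ to the tangential force, and $c(v)\in\mathbb C$ is explicit.
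\item The product $g_1c(v)$ must be positive. The argument principle gives $v>0$ with $c(v)$ real and nonzero. Sturm's oscillation theory then gives fields for which $g_1$ has the required sign and dominates the other $g_k$.
\item The large gain makes every harmonic feed back on the previous one at leading order. We control this chain with a Fourier weight that distinguishes \emph{leading} waves, $k\eta>0$, from \emph{trailing} waves, $k\eta<0$.
\end{enumerate}

\begin{remark}
Several ingredients have precedents. The amplification of $b$ for $\mu\ll\nu$ is studied in \cite{KnobelNR,DKZ}. The nonlinear regeneration of leading waves is the sustaining mechanism proposed in \cite{MGCH}. Cubic coefficients like $c(v)$ occur in the formal theory of nonlinear critical layers \cite{Hickernell}, and waves with sweeping phase speed are known in kinetic plasma physics \cite{BBP}.
\end{remark}

\begin{remark}
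The waves are not small in high Sobolev norms, so they do not conflict with the stability results above. We do not claim that they are stable, or that the exponents in \eqref{size} are optimal. The case $\Pm\le1$, and the case $|\beta|>1/2$ in the 2D channel of period $2\pi$, are not covered.
\end{remark}

\subsection{Notation}
We write $F=\sum_k\int F_k(\eta)\e^{ikx+i\eta y}\dd\eta$, so that products correspond to convolutions. We set $\xi=(k,\eta)$, $p=|\xi|^2$ and $\langle k\rangle=\max\{1,|k|\}$. Expressions such as $kF$, $pF$ and $\de_\eta F$ refer to the Fourier side. The part of $F$ with $k\ne0$ is $F_{\ne}$, and $\dirac_\sigma$ is the Dirac mass at $\eta=\sigma$. A function $f(x)=\sum f_k\e^{ikx}$ has transform $f_k\dirac_0$. Universal constants are denoted by $C$. By the symmetry $\tilde b\to-\tilde b$ we assume $\beta>0$.

\section{Linearized problem}\label{sec:lin}
Set
\[
\delta=\mu^{\frac13},\qquad V=v\delta^2,\qquad \cD=y\de_x-V\de_y .
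\]
We seek $\psi=\delta^2\Psi$ and $\phi=\beta\delta^2\Phi$, evaluated at $(x-\frac12Vt^2,y-Vt)$. With $\Omega=\Delta\Psi$, system \eqref{pert} becomes
\begin{equation}\label{profile}
\begin{cases}
(\cD-\nu\Delta)\Omega-\beta^2\de_x\Delta\Phi=\delta^2\beta^2\{\Phi,\Delta\Phi\}-\delta^2\{\Psi,\Delta\Psi\},\\
(\cD-\mu\Delta)\Phi-\de_x\Psi=-\delta^2\{\Psi,\Phi\}.
\end{cases}
\end{equation}
On the Fourier side $\cD=-k\de_\eta-iV\eta$. For $k\ne0$ and $\lambda\in\{\mu,\nu\}$, the inverse of $\cD-\lambda\Delta$ is
\begin{equation}\label{S}
(\cS_\lambda G)_k(\eta)=\frac1{|k|}\int_{\sigma/k>\eta/k}\exp\Big(-\frac1k\int_\eta^\sigma\big(\lambda(k^2+t^2)-iVt\big)\dd t\Big)G_k(\sigma)\,\dd\sigma .
\end{equation}
We call the domain of integration the \emph{past} of $\eta$. For $k=0$, $\cS_\lambda$ is division by $\lambda\eta^2-iV\eta$. We abbreviate $\cS=\cS_\mu$ and $\cV H=\cS_\nu(pH)$.

Replace the right-hand sides of \eqref{profile} by $-\Delta H$ and $0$. The resulting linear problem is
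\begin{equation}\label{volterra}
\Omega_k=\cV\big(H_k-\beta^2k^2\cS(\Omega_k/p)\big).
\end{equation}
The quantity of interest is the trace $f=\Psi_{\ne}(\cdot,0)$, with coefficients
\[
f_k(H)=\int_\RR\Psi_k\,\dd\eta,\qquad k\ne0 .
\]

\begin{lemma}\label{lem:volterra}
Fix $k\ne0$. For $\delta\ge0$ and $H_k\in L^\infty$, equation \eqref{volterra} has a unique bounded solution. Suppose that, along a sequence, $\delta\to0$, $v$ is bounded, $(\beta,\nu)$ converges in $(0,\infty)^2$, and $H_k$ converges boundedly almost everywhere. Then $f_k(H)$ converges to its value for the limiting data.
\end{lemma}
\begin{proof}
The value $\nu|\cV H(\eta)|$ is at most the supremum of $|H|$ over the past of $\eta$. The kernel of $\cS$ is bounded by $1/|k|$, and $\int|k|p^{-1}\dd\eta=\pi$. So \eqref{volterra} is a Volterra equation, and the $j$-th term of its Neumann series is bounded by $\nu^{-1}\norm{H_k}_{L^\infty}(\pi\beta^2/\nu)^j/j!$. Dominated convergence applies to each term.
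\end{proof}

We define the \emph{gain} $g_k=g_k(\beta,\nu)$ as the value of $f_k(H)$ for
\begin{equation}\label{gain}
\delta=0,\qquad H_k=\beta^2k\eta/p .
\end{equation}
This forcing is a tangential force concentrated on $y=0$. The gain is continuous in $(\beta,\nu)$ by Lemma \ref{lem:volterra}.

\begin{proposition}\label{prop:gain}
The gains are real, $g_{-k}=g_k$, and $|g_k|\le17/|k|$. Given $\varkappa\in\{\pm1\}$ and $\varsigma>0$, there are $0<\kappa_-<\kappa_+$ and $\nu_0>0$ such that
\begin{equation}\label{G}
\varkappa g_1>0,\qquad \sup_{k\ge2}k^{\frac12}|g_k|\le\varsigma|g_1|
\end{equation}
whenever $\nu\le\nu_0$ and $\beta\nu^{-1/3}\in[\kappa_-,\kappa_+]$.
\end{proposition}

\begin{proof}
By conjugation it suffices to take $k>0$. Put $\tau=-\eta/k$, $P=1+\tau^2$, $a=\beta k$, $n=\nu k^2$ and $N=a^2/n$. Write $\Omega_k=-\sA$ and $(\cS\de_x\Psi)_k=i\sB/k$. Then \eqref{volterra}, \eqref{gain} become
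\begin{equation}\label{ODE}
\sA'=-nP\sA-a^2P\sB+a^2\tau,\qquad \sB'=\sA/P,
\end{equation}
with $\sA$ bounded and $\sB(-\infty)=0$. Hence $g_k=\sg(a,n)/k$, where $\sg=\sB(+\infty)$ is real.

\medskip\noindent$\bullet$ \textit{The adjoint solution.}
Without the forcing $a^2\tau$, solutions of \eqref{ODE} satisfy
\begin{equation}\label{energy}
\tfrac12(\sA^2+a^2P^2\sB^2)'=-nP\sA^2+2\tau a^2P\sB^2,\qquad
\tfrac12\Big(\frac{\sA^2}{P^2}+a^2\sB^2\Big)'=-\Big(\frac nP+\frac{2\tau}{P^3}\Big)\sA^2 .
\end{equation}
These two quantities are the squared length of the symmetric variables of \cite{Dolce}, multiplied by $P^{\pm1}$. The first decreases for $\tau<0$, and the second for $\tau>0$.

Let $\theta(\tau)$ and $\varpi(\tau)$ be the values of $\sB(+\infty)$ for the unforced solutions with data $(1,0)$ and $(0,1)$ at time $\tau$. They solve the adjoint system, and Duhamel's formula gives
\begin{equation}\label{adj}
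\theta'=nP\theta-\varpi/P,\qquad\varpi'=a^2P\theta,\qquad \theta(\tau)=\int_\tau^\infty\e^{-n\int_\tau^\sigma P}\,\frac{\varpi(\sigma)}{P(\sigma)}\dd\sigma .
\end{equation}
For data $(0,1)$ at $\tau\ge0$, \eqref{energy} gives $|\sB|\le1$, and then $|\sA|\le N$. Thus $\varpi(+\infty)=1$ and
\begin{equation}\label{adjbd}
|\varpi|\le1,\qquad|\theta|\le\min\Big\{\frac\pi{2\sqrt P},\frac1{nP^2}\Big\}\qquad\text{for }\tau\ge0 .
\end{equation}
For data $(1,0)$ at $\tau<0$, we have $|\sA|\le1$ up to time $0$, so $|\sB(0)|\le\pi/2$. Since
\begin{equation}\label{comp}
\theta(\tau)=\theta(0)\sA(0)+\varpi(0)\sB(0),
\end{equation}
we obtain $|\theta|\le\pi$ on $\RR$.

Let $\vartheta=\pi/2+\arctan\tau\in(0,\pi)$ and define
\[
\sA_0=\frac{N^2}{N^2+4}\Big(\e^{-N\vartheta}-\cos2\vartheta-\frac2N\sin2\vartheta\Big),\qquad \sB_0=-\frac12\sin2\vartheta-\frac{\sA_0}N .
\]
This pair vanishes at $\vartheta=0$, satisfies $\sB_0'=\sA_0/P$, and annihilates the first right-hand side in \eqref{ODE}. The remainder is forced by $-\sA_0'$, so
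\begin{equation}\label{gformula}
\sg=\frac{N(1-\e^{-\pi N})}{N^2+4}-\int_0^\pi\theta\,\de_\vartheta\sA_0\,\dd\vartheta .
\end{equation}
The total variation of $\sA_0$ is at most $5$. Hence $|\sg|\le\frac14+5\pi\le17$.

\medskip\noindent$\bullet$ \textit{The long-wave limit.}
Let $n=\eps^3\to0$ and $a^2/\eps^2\to E>0$, so that $\eps N\to E$. By \eqref{adj} and \eqref{adjbd}, the derivative of $t\mapsto\varpi(t/\eps)$ is $O((1+t)^{-2})$ on $[0,\infty)$. Along a subsequence, this function converges uniformly to some $\varpi_\infty$ with $\varpi_\infty(\infty)=1$. For $t>0$,
\[
\eps^{-1}\theta(t/\eps)\to\theta_\infty(t)=\int_t^\infty\e^{(t^3-\sigma^3)/3}\frac{\varpi_\infty(\sigma)}{\sigma^2}\dd\sigma,\qquad \varpi_\infty'=Et^2\theta_\infty .
\]
It follows that $D_E=t\e^{-t^3/6}\theta_\infty$ satisfies
\begin{equation}\label{schr}
D_E''=(W-E)D_E,\qquad W=\tfrac14t^4+2t,\qquad D_E\sim t^{-3}\e^{-t^3/6}\ \text{ as }t\to\infty .
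\end{equation}
This determines $D_E$, so the whole family converges. Set $h(E)=D_E(0)=\varpi_\infty(0)$.

By \eqref{adj}, $\varpi\to h$ and $\theta\to(\pi-\vartheta)h$ at each fixed $\tau\ge0$. The differential equations in \eqref{adj} extend this to each fixed $\tau<0$. Formula \eqref{gformula} reads
\[
\sg=-2\int_0^\pi\theta\sin2\vartheta\,\dd\vartheta+\int_0^\pi\theta\,N\e^{-N\vartheta}\dd\vartheta+O(1/N),
\]
and the first term tends to $-\pi h$.

For the second term, note that $nP\ge2|\tau|/P$ when $\tau\le-2/\eps$. By \eqref{energy}, $(\sA^2+a^2P^2\sB^2)^{1/2}/P$ decreases there. So the solution in \eqref{comp} satisfies
\[
|\sA(0)|\le\Lambda,\qquad|\sB(0)|\le\tfrac\pi2\Lambda+\eps,\qquad \Lambda=P(2/\eps)/P(\tau).
\]
At fixed $\sigma=N\vartheta$ we have $\Lambda\to4\sigma^2/E^2$, and hence $\limsup|\theta|\le4\pi|h|\sigma^2/E^2$. Fatou's lemma gives
\begin{equation}\label{glimit}
\limsup|\sg+\pi h(E)|\le8\pi E^{-2}|h(E)|\le\tfrac\pi2|h(E)|\qquad\text{if }E\ge4 .
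\end{equation}

\medskip\noindent$\bullet$ \textit{Oscillation and decay of $h$.}
Let $E_0<E_1<\dots\to\infty$ be the Neumann eigenvalues of $-\de_t^2+W$ on $(0,\infty)$. The function $D_{E_j}$ has exactly $j$ zeros, so $(-1)^jh(E_j)>0$. We claim that, for $E=E_j$ large,
\begin{equation}\label{decay}
|h(\tilde E)|\le C\e^{-\sqrt E/2}|h(E)|\qquad\text{for all }\tilde E\ge\tfrac32E .
\end{equation}
Write $t_\lambda=W^{-1}(\lambda)$, $D=D_E$ and $\tilde D=D_{\tilde E}$. Each of $D,\tilde D$ is positive, decreasing and convex beyond its turning point.

The function $D'^2+(E-W)D^2$ decreases to $0$. Therefore $|D'(t_E)|\le\sqrt E\,|h(E)|$, and $-D'\ge\frac12\sqrt E\,D$ on $[t_{5E/4},\infty)$. Together these give $D(t_{5E/4})\le2|h(E)|$. For large $E$ we have $t_{3E/2}-t_{5E/4}\ge2$. By convexity,
\[
(D+|D'|)(t_{\tilde E})\le2D(t_{3E/2}-1)\le4\e^{-\sqrt E/2}|h(E)| .
\]
On $[t_{\tilde E},\infty)$ the Wronskian $\tilde D'D-\tilde DD'$ decreases to $0$. So $\tilde D/D$ increases to $1$, which gives $\tilde D\le D$ and $|\tilde D'|\le|D'|$ there.

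Finally, $\tilde D^2+\tilde D'^2/(\tilde E-W)$ increases on $[0,t_{\tilde E-1}]$. The interval $[t_{\tilde E-1},t_{\tilde E}]$ has length at most $1/2$, and $|W-\tilde E|\le1$ on it. Hence $|\tilde D(0)|\le C(\tilde D+|\tilde D'|)(t_{\tilde E})$, and \eqref{decay} follows.

\medskip\noindent$\bullet$ \textit{Choice of parameters.}
Take $E=E_j\ge4$ such that $\varkappa h(E)<0$ and the factor in \eqref{decay} is at most $\varsigma/5$. Let $\nu\to0$ and $\beta^2\nu^{-2/3}\to E$. Mode $k$ then corresponds to the parameter $k^{2/3}E$, which exceeds $\frac32E$ for $k\ge2$.

Choose $k_0$ with $17k_0^{-1/2}\le\varsigma|h(E)|$. By \eqref{glimit} and \eqref{decay}, near the limit we have $\varkappa g_1\ge|h(E)|$ and $k|g_k|\le\varsigma|h(E)|$ for $2\le k\le k_0$. For $k>k_0$ we use $|g_k|\le17/k$. This proves \eqref{G}.
\end{proof}

\section{Nonlinear problem}\label{sec:NL}
Theorem \ref{th:main} and Corollary \ref{cor:3D} follow by scaling from the next statement.

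\begin{theorem}\label{th:core}
There are universal $\varkappa\in\{\pm1\}$ and $\varsigma>0$ with the following property. Let $\cK\subset(0,\infty)^2$ be a compact set of pairs $(\beta,\nu)$ satisfying \eqref{G}. For $(\beta,\nu)\in\cK$ and $0<\mu\le\mu_0(\cK)$ there is a drifting wave as in Theorem \ref{th:main}, and for $0\le s\le1$,
\begin{equation}\label{coresize}
\norm{(U,B)}_{L^\infty}\le C_*\mu^{\frac16},\qquad\norm{(U,B)}_{H^s}\le C_*\mu^{\frac{1-s}3}.
\end{equation}
\end{theorem}

Here and below, $C_*$ denotes constants depending on $\cK$. The sign $\varkappa$ is dictated by the coefficient in \eqref{amp}, which is
\begin{equation}\label{c}
c(v)=2\int_0^\infty\frac{t^2\e^{-2t^3/3}}{t-iv}\dd t-\int_0^\infty\!\!\int_0^tt^2\sigma\,\e^{-t^3/2-\sigma^3/6}\,\e^{iv(t^2-\sigma^2)/4}\dd\sigma\,\dd t .
\end{equation}

\begin{lemma}\label{lem:c}
There is an interval $I=[v_-,v_+]\subset(0,\infty)$ on which $\Re c\ne0$, and such that $\Im c(v_-)\,\Im c(v_+)<0$.
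\end{lemma}
\begin{proof}
The function $c$ is holomorphic off $-i[0,\infty)$ and continuous on $\{\Im v\ge0\}$. It satisfies $c(-\bar v)=\overline{c(v)}$. With $M_j=\int_0^\infty t^j\e^{-2t^3/3}\dd t$, we have $c(0)=\frac43M_1>0$.

For $\Im v\ge0$ we can write $c(v)=\int_0^\infty\e^{ivq}\mathsf k(q)\dd q$, where
\[
\mathsf k(q)=2\int_0^\infty t^2\e^{-2t^3/3-qt}\dd t-2\int_0^\infty\sigma(\sigma^2+4q)^{\frac12}\e^{-(\sigma^2+4q)^{3/2}/2-\sigma^3/6}\dd\sigma .
\]
Here $\mathsf k(0)=0$ and $\mathsf k'(0)=4M_3-4M_0=-2M_0$. The second derivative is $O(q^{-1/2})$ at $0$ and is integrable. Two integrations by parts give
\[
v^2c(v)\to2M_0\qquad\text{as }|v|\to\infty,\ \Im v\ge0 .
\]
So $c$ has finitely many zeros in the closed upper half-plane. On the positive imaginary axis it is real and changes sign. Hence the number $j_1$ of zeros in the open half-plane is at least $1$.

Let $v_1,\dots,v_{j_0}$ be the positive real zeros, with multiplicity, and put $\tilde c=c/\prod_j(1-v^2/v_j^2)$. Apply the argument principle to $\tilde c$ on large half-discs and use the symmetry. This shows that $\arg\tilde c$ goes from $0$ to $(j_0+j_1+1)\pi$ along $[0,\infty)$. It is real analytic on $(0,\infty)$, so it crosses each of the levels $\pi,\dots,(j_0+j_1)\pi$ at some point. These are more than $j_0$ distinct points, so one of them is not a zero of $c$. There $c$ is real and nonzero, and $\Im c$ changes sign.
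\end{proof}

We fix this interval $I$, take $v\in I$, and let $\varkappa$ be the sign of $\Re c$ on $I$. From now on $\delta$ is small, and $o(1)$ refers to $\delta\to0$, uniformly in $(\beta,\nu)\in\cK$ and $v\in I$.

\subsection{Weighted norms and the fixed point scheme}
Let $0<r\le1/5$ be a universal constant to be chosen, and assume $\varsigma\le r^2$. Constants denoted by $C$ do not depend on $r$ or $\varsigma$. Define
\[
R=r^2|g_1|\le1,\qquad\rho=(R/\delta)^{\frac12},\qquad\rho_k=\max\{1,\rho\langle k\rangle^{-\frac12}\},\qquad m_k=\rho_1\cdots\rho_{|k|},\qquad m_0=1 .
\]
The weight is
\begin{equation}\label{w}
w(\xi)=m_k\,\ell(\xi)\,(\langle k\rangle+\delta|\eta|),\qquad
\ell(\xi)=\begin{cases}\min\{\rho_k^2,\max\{1,\eta/k\}\}&k\ne0,\\ \rho^2&k=0.\end{cases}
\end{equation}
The factor $m_k$ expresses that each harmonic is smaller than the previous one by about $\delta^{1/2}$. The factor $\ell$ expresses that leading waves and $x$-averages are smaller by a further factor $\delta$.

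Let $\norm F_q=\sum_k\norm{wF_k}_{L^q(\dd\eta)}$, with measures allowed for $q=1$. We use the norms
\begin{align*}
\norm H_Y&=\norm H_\infty+\mu\norm H_1,\\
\norm\Phi_X&=\norm{(|k|+\delta^{\frac12})\Phi}_\infty+\norm{(|k|+\delta^{\frac12})\de_\eta\Phi}_1+\delta^2\norm{|\xi|\Phi}_1+\mu\norm{p\Phi}_1 .
\end{align*}
The unknown is a pair $z=(H,\Theta)$ of real-valued functions, with $\norm z=\norm H_Y+\norm\Theta_X$. Equation \eqref{volterra} determines $\Psi$ and $f$ from $H$. For $k=0$ only $\de_y\Psi_0$ is used. We set
\[
\Phi=\Theta+\cS\de_x\Psi,\qquad\Phi^\flat=\Theta+\cS f_x,\qquad [z]=\norm\Theta_X+\norm{f_x}_1 .
\]
Note that $\norm{f_x}_1=\sum k^2m_k|f_k|$. The function $\Phi^\flat$ is the layer approximation of $\Phi$. Lemma \ref{lem:linear} below gives
\begin{equation}\label{basic}
[z]+\norm\Phi_X\le C_*\norm z,\qquad\norm{\Phi^\flat}_X\le C[z].
\end{equation}

Let $Q$ be the symmetric bilinear multiplier with symbol
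\begin{equation}\label{q}
q(\xi_1,\xi_2)=\frac{k\eta}p(k_1k_2-\eta_1\eta_2)+\frac{\eta^2-k^2}{2p}(k_1\eta_2+k_2\eta_1),\qquad\xi=\xi_1+\xi_2 .
\end{equation}
Since $pq=\frac12(k_1\eta_2-k_2\eta_1)(|\xi_2|^2-|\xi_1|^2)$, we have $\{F,\Delta F\}=-\Delta Q(F,F)$. Also $|q|\le|\xi_1||\xi_2|$, and $q=0$ if $k_1=k_2=0$.

For two elements $z,\tilde z$, define $\cB(z,\tilde z)=(H^\circ,\Theta^\circ)$ by
\[
G=-\delta^2\{\Psi,\tilde\Phi\},\qquad\Theta^\circ=\cS G,\qquad
H^\circ=-\beta^2\de_x\Theta^\circ+\delta^2\beta^2Q(\Phi,\tilde\Phi)-\delta^2Q(\Psi,\tilde\Psi).
\]
If $z=\cB(z,z)$, then $(\Psi,\Phi)$ solves \eqref{profile}. The Fourier coefficients of the layer tension are
\begin{equation}\label{T}
T_k=\delta^2\sum_{k_1+k_2=k}\int_\RR\eta^2\,\Phi^\flat_{k_1}(-\eta)\,\tilde\Phi^\flat_{k_2}(\eta)\,\dd\eta .
\end{equation}

\begin{proposition}[Bilinear estimates]\label{prop:B}
Uniformly for $\norm z,\norm{\tilde z}\le1$, we have
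\begin{align}
\label{B1}&\norm{G+\delta^2f_x\de_y\tilde\Phi^\flat}_1=o(1),\qquad\norm{\Theta^\circ}_X\le C[z][\tilde z]+o(1),\\
\label{B2}&\norm{H^\circ}_Y\le C_*[z][\tilde z]+o(1),\\
\label{B3}&\sum_{k\ne0}k^2m_k|f_k(H^\circ)-g_kT_k|=o(1),\\
\label{B4}&\sum_{|k|\ge2}k^2m_k|g_kT_k|\le C\varsigma r^{-2}[z][\tilde z]+o(1).
\end{align}
\end{proposition}

It is essential that the constants in \eqref{B1} and \eqref{B4} are universal. We postpone the proof to Section \ref{sec:proof} and first deduce the main results.

\begin{proof}[Proof of Theorem \ref{th:core}]
We prescribe the first harmonic of $f$, solve for everything else, and then solve the remaining complex equation.

\medskip\noindent$\bullet$ \textit{Reduction to the first harmonic.}
Let $H^e_1=\beta^2\eta(1+\eta^2)^{-1}\mathbf 1_{|\eta|\le1/\delta}$. By Lemma \ref{lem:volterra}, $f_1(H^e)=g_1+o(1)$. For $\alpha\in\mathbb C$, let $z_\alpha=(H,0)$ be the real element supported on $k=\pm1$ with $H_1=\alpha H_1^e/f_1(H^e)$. It has $f_1=\alpha$, $[z_\alpha]=2\rho|\alpha|$ and $\norm{z_\alpha}\le C_*\rho|\alpha|$. The projection $\Pi z=z-z_{f_1(H)}$ removes the first harmonic of $f$ and has norm at most $C_*$.

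Fix $\sa_\pm>0$ with $\sa_-|\Re c|\le\frac12$ and $\sa_+|\Re c|\ge2$ on $I$. For $\sa\in[\sa_-,\sa_+]$ consider
\begin{equation}\label{LS}
z=z_\alpha+\Pi\cB(z,z),\qquad\alpha=(\sa\delta/|g_1|)^{\frac12}=r\sqrt{\sa}/\rho .
\end{equation}
Use the equivalent norm $|z|=[z]+\eps_*\norm z$, with $\eps_*=\eps_*(\cK)$ small. By Proposition \ref{prop:B} and $\varsigma\le r^2$, for small $\delta$,
\[
|\Pi\cB(z,\tilde z)|\le C_0|z||\tilde z|,\qquad|z_\alpha|\le3r\sqrt{\sa_+},
\]
with $C_0$ universal. We now fix $r$ so that $24C_0r\sqrt{\sa_+}\le1$. The contraction principle gives a solution of \eqref{LS} with
\[
[z]\le Cr,\qquad\norm z\le C_*,\qquad f_1=\alpha .
\]

This solution is continuous in $(\sa,v)$. Indeed, the spaces do not depend on $v$, and the resolvent identity shows that $\cS$ and $\cV$ are norm continuous in $v$ on $k\ne0$. On $k=0$ this is clear from \eqref{Psi0} and \eqref{Theta0} below. So the Picard iterates are continuous, and they converge uniformly.

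For $|k|\ge2$ we have $f_k=f_k(H^\circ)$. Hence \eqref{B3} and \eqref{B4} give
\begin{equation}\label{f2}
|f_2|\le(C\varsigma+o(1))\rho^{-2}\le(C\varsigma r^{-2}+o(1))\alpha^2 .
\end{equation}

\medskip\noindent$\bullet$ \textit{Expansion of the tension.}
On a single mode, use the unweighted norm
\[
|F|_\star=\norm{kF}_{L^\infty}+\delta^2\norm{\eta F}_{L^1}+\mu\norm{\eta^2F}_{L^1}.
\]
It satisfies $|\cS G_k|_\star\le C\norm{G_k}_{L^1}$ for every $k$. Since $\Theta=\cS G$, estimate \eqref{B1} gives
\[
\Phi^\flat_k=\cS\Big(ikf_k\dirac_0+\delta^2\eta\sum_llf_l\Phi^\flat_{k-l}\Big)+o\big(1/w(k,0)\big)\qquad\text{in }|\cdot|_\star .
\]
By $[z]\le Cr$ and \eqref{basic}, the sum contributes $O(\alpha^3)$ when $k=\pm1$. Up to $O(\alpha^4)$, only $l=\pm1$ contribute when $k=0$, and only $l=1$ when $k=2$.

Put $\mathsf e(t)=\exp(-t^3/6-ivt^2/4)$. We apply \eqref{S}, where the term $\mu k^2$ causes a relative error $o(1)$. For $t>0$ we find
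\begin{align*}
\Phi^\flat_1(-t/\delta)&\simeq i\alpha\,\mathsf e^2,&\Phi^\flat_{-1}(t/\delta)&\simeq-i\alpha\,\bar{\mathsf e}^2,\\
\Phi^\flat_0(t/\delta)&\simeq-\frac{i\alpha^2\bar{\mathsf e}^2}{t-iv},&
\Phi^\flat_2(-t/\delta)&\simeq i\,\mathsf e\Big(f_2-\frac{\alpha^2}2\int_0^t\sigma\,\mathsf e(\sigma)\dd\sigma\Big).
\end{align*}
For $k=\pm1,2$ the main terms vanish on the opposite half-line. The errors in $|\cdot|_\star$ are $o(\alpha)$ in the first row and $o(\alpha^2)$ in the second.

In $\delta T_1$, all pairs other than $\{1,0\}$ and $\{2,-1\}$ contribute $O(\alpha^5)$. Substituting in \eqref{T} and comparing with \eqref{c}, we get
\[
\delta T_1=c(v)\alpha^3+2\alpha f_2\int_0^\infty t^2\mathsf e\,\bar{\mathsf e}^2\dd t+o(\alpha^3).
\]
Together with \eqref{B3} and \eqref{f2}, this yields
\[
\big|\alpha^{-1}f_1(H^\circ)-\varkappa\,\sa\,c(v)\big|\le C\varsigma r^{-2}+o(1).
\]

Fix $\varsigma$ small enough, in terms of $r$ and Lemma \ref{lem:c}. For small $\delta$, the real part of $\alpha^{-1}f_1(H^\circ)-1$ is negative on $\sa=\sa_-$ and positive on $\sa=\sa_+$. Its imaginary part has opposite signs on $v=v_-$ and $v=v_+$. By the Poincar\'e--Miranda theorem, $f_1(H^\circ)=\alpha$ at some $(\sa,v)$. There \eqref{LS} reads $z=\cB(z,z)$.

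\medskip\noindent$\bullet$ \textit{Size and regularity.}
Let $U=\delta^2\nabla^\perp\Psi$ and $B=\beta\delta^2\nabla^\perp\Phi$. Since $f_1\ne0$, we have $\de_xU\not\equiv0$. The weight satisfies $w\ge\frac12\rho(1+\delta|\xi|)$, with an extra factor $\rho$ when $k=0$. Hence $\norm B_{L^\infty}\le C_*\rho^{-1}\le C_*\delta^{1/2}$. Interpolating between $\norm\Phi_\infty$ and $\norm{p\Phi}_1$ in each mode gives
\[
\norm B_{L^2}+\delta\norm{\nabla B}_{L^2}\le C_*\delta^2\rho^{-1}\mu^{-\frac12}\le C_*\delta .
\]
Lemma \ref{lem:linear} and \eqref{Psi0} give $\norm U_{L^\infty}+\norm U_{H^1}\le C_*\delta^2$. This proves \eqref{coresize}.

Equations \eqref{pert} imply \eqref{MHD} with a pressure periodic in $x$. Indeed, the $x$-average of the residual in the horizontal momentum equation is constant in $y$ and lies in $H^{-1}(\RR)$, so it vanishes.

Finally, suppose $U,B\in H^s\cap L^\infty$ with $s\ge1$. Then \eqref{MHD} puts $(\cD-\nu\Delta+1)U$ and $(\cD-\mu\Delta+1)B$ in $H^{s-1}$. The inverses of these operators gain two derivatives, by Schur's test and the bounds \eqref{intp} below. So $U,B\in H^s$ for every $s$.
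\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Proposition \ref{prop:gain} with $\varkappa,\varsigma$ from Theorem \ref{th:core}. Set $c_0=\kappa_+^3-\kappa_-^3$ and $N_0=\kappa_+^2\nu_0^{-1/3}$. Under \eqref{hyp} there is an integer $K\ge1$ with $\kappa^3:=K\beta^3/\nu\in[\kappa_-^3,\kappa_+^3]$. Define
\[
\beta'=K\beta=\kappa^3/N,\qquad\nu'=K^2\nu=\kappa^6/N^3\le\nu_0,\qquad\mu'=K^2\mu=\nu'/\Pm .
\]
As $\kappa$ ranges over $[\kappa_-,\kappa_+]$, the pairs $(\beta',\nu')$ form a compact set that depends only on $N$ and satisfies \eqref{G}. For $\Pm\ge\mathrm{Pr}_N$, Theorem \ref{th:core} gives a wave $(u',b')$ for $(\beta',\nu',\mu')$. Then $K^{-1}(u',b')(t,Kx,Ky)$ is a wave for $(\beta,\nu,\mu)$. This scaling multiplies the $L^\infty$ norm by $K^{-1}$ and the $H^s$ norm by at most $K^{s-3/2}$. Since $K=(\nu'/\nu)^{1/2}$, we obtain \eqref{size}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3D}]
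Let $\mathbf k=(k,l)\in\ZZ^2$ with $k>0$, and put $S=k/|\mathbf k|$. Consider perturbations that depend only on $t$, $kx+lz$ and $y$. Their components in the plane spanned by $\mathbf k$ and the $y$-axis solve the 2D system with shear rate $S$. After rescaling space by $|\mathbf k|$ and time by $S$, its parameters are
\[
\beta'=(k\beta_1+l\beta_3)/S,\qquad\nu'=\nu k^2/S^3,\qquad\mu'=\nu'/\Pm .
\]

Fix a closed disc $\cK$ with centre $(\beta_*,\nu_*)$ on which \eqref{G} holds, and let $S_*=|\beta_3|/|b_E|$. By irrationality, for each $\eps>0$ the integers $k$ admitting an $l$ with $|k\beta_1+l\beta_3-S_*\beta_*|<\eps$ have bounded gaps. Along them $S\to S_*$. Fix $\eps$ small and choose such a $k$ within bounded distance of $(S_*^3\nu_*/\nu)^{1/2}$. Then $(\beta',\nu')\in\cK$ for all small $\nu$.

Take the wave of Theorem \ref{th:core} as the in-plane part. The two remaining components solve a linear parabolic system with smooth coefficients, which we solve globally from zero data. The bounds follow by scaling, since $|\mathbf k|$ is comparable to $\nu^{-1/2}$.
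\end{proof}

\section{Proof of the bilinear proposition}\label{sec:proof}
We first prove bounds with constants $C_*$ that gain a small factor at high horizontal frequencies. This reduces the proposition to finitely many modes, where we pass to the limit $\delta\to0$.

\subsection{Toolbox}
Let $\gamma_k=\rho_k/\rho=\max\{\rho^{-1},\langle k\rangle^{-1/2}\}$.

\begin{lemma}\label{lem:w}
Let $\xi=\xi_1+\xi_2$ and $\gamma=\min\{\gamma_{k_1},\gamma_{k_2}\}$. Write $w_i=w(\xi_i)$, $\ell_i=\ell(\xi_i)$ and $d=\min\{|\eta_1|,|\eta_2|\}$. Then
\begin{align}
\label{W1}w(\xi)&\le C\gamma\,w_1w_2,\\
\label{W2}m_k&\le C\gamma|k|(\rho^{-2}+d^{-1})\,m_{k_1}\ell_1\,m_{k_2}\ell_2\qquad\text{if }k\ne0,\ \eta_1\eta_2<0,\\
\label{W3}w(\xi)|q|&\le C\gamma\,w_1w_2\big(|k_1|(|\xi_2|+\rho^{-2}\eta_2^2)+|k_2|(|\xi_1|+\rho^{-2}\eta_1^2)\big).
\end{align}
\end{lemma}
\begin{proof}
The last factor in \eqref{w} is submultiplicative up to a factor $2$. Assume $|k_1|\ge|k_2|$, so that $\gamma=\gamma_{k_1}$.

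Suppose $k_1k_2>0$. Since $\rho_j$ is nonincreasing in $|j|$, we have $m_k\le\gamma\,m_{k_1}m_{k_2}$. The ratio $\eta/k$ is a convex combination of the $\eta_i/k_i$, so $\ell(\xi)\le\max\{\ell_1,\ell_2\}$. This gives \eqref{W1}. If also $\eta_1\eta_2<0$, one of the two waves is leading, and for it $\ell_i\ge\min\{\rho^2,d\}/|k|$. This gives \eqref{W2}.

Suppose $k_1k_2\le0$. We claim that
\[
m_k\rho_k^2\le C\gamma\,m_{k_1}\ell_1\,m_{k_2}\ell_2 .
\]
For $k_2=0$, use $\ell_2=\rho^2$. For $|k_2|=1$, use $m_{k_1}m_{k_2}=m_k\rho_{k_1}\rho$ and $\rho_k\le\sqrt2\rho_{k_1}$. For $|k_2|\ge2$, use $m_{k_1}\ge m_k\rho_k^2/3$ and $m_{k_2}\ge\rho\ge1/\gamma$. The claim implies \eqref{W1}, since $\ell\le\rho_k^2$. It implies \eqref{W2}, since $\rho_k^{-2}\le|k|\rho^{-2}$.

For \eqref{W3}, note that $|\eta_1\eta_2|\le d^2\mathbf 1_{\eta_1\eta_2<0}+|\eta|d$. Hence \eqref{q} gives
\[
|q|\le\frac{|k\eta|}p\,d^2\,\mathbf 1_{\eta_1\eta_2<0}+C(|k_1||\xi_2|+|k_2||\xi_1|).
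\]
For the first term use $\ell(\xi)|k\eta|/p\le1$, then \eqref{W2} and $|k|\le|k_1|+|k_2|$. For the second use \eqref{W1}.
\end{proof}

\begin{lemma}\label{lem:linear}
We have $\norm{\cS G_{\ne}}_X\le C\norm G_1$ and $\norm{k\Phi}_1\le C\delta^{-3/2}\norm\Phi_X$. The solution of \eqref{volterra} satisfies
\[
\norm\Omega_Y+\norm{k\Psi}_1+\norm{f_x}_1\le C_*\norm H_Y,\qquad\norm{|\xi|\Psi}_1\le C_*|\log\delta|\,\norm H_Y .
\]
\end{lemma}
\begin{proof}
Let $k\ne0$ and let $\sigma$ be in the past of $\eta$. Then $\ell(k,\eta)\le\ell(k,\sigma)$, so
\[
w(k,\eta)\le(1+\delta|\sigma-\eta|/|k|)\,w(k,\sigma).
\]
Moreover,
\begin{equation}\label{intp}
\Big|\int_\eta^\sigma p\Big|\ge\max\Big\{\frac{|\sigma-\eta|^3}{12},\ \frac{|\sigma-\eta|}4p(k,\sigma),\ \frac{|\sigma-\eta|}4p(k,\eta)\Big\}.
\end{equation}
Since $\delta^3=\mu\le\nu$, half of the exponential in \eqref{S} absorbs the ratio of weights. Thus the kernel of $w\cS_\lambda w^{-1}$ is bounded by
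\[
K_\lambda(\eta,\sigma)=\frac C{|k|}\exp\Big(-\frac\lambda{2k}\int_\eta^\sigma p\Big)\mathbf 1_{\sigma/k>\eta/k}.
\]
By \eqref{intp}, the integrals of $\lambda p(k,\eta)K_\lambda$ and of $\lambda p(k,\sigma)K_\lambda$, in either variable, are at most $C$.

For $\Phi=\cS G_{\ne}$ this gives $\norm{k\Phi}_\infty+\mu\norm{p\Phi}_1\le C\norm G_1$. Splitting at $|\xi|=1/\delta$ bounds $\delta^2\norm{|\xi|\Phi}_1$, and the equation then bounds $\norm{k\de_\eta\Phi}_1$. For any $\Phi\in X$, splitting at $|\eta|=\mu^{-1/2}$ gives the bound on $\norm{k\Phi}_1$.

The kernel bounds also show that $\cV$ has norm at most $C/\nu$ for $\norm\cdot_1$ and $\norm\cdot_\infty$. The Volterra argument of Lemma \ref{lem:volterra} therefore applies with the weight, uniformly in $k$, and gives $\norm{\Omega_{\ne}}_\infty\le C_*\norm H_\infty$. Since $w(k,0)\le w(k,\eta)$, we get $\norm{f_x}_1\le\norm{k\Psi}_1\le\pi\norm{\Omega_{\ne}}_\infty$. The bound on $\mu\norm{\Omega_{\ne}}_1$ follows from \eqref{volterra} and $\mu\norm{k^2\cS\Psi_{\ne}}_1\le C\norm{k\Psi}_1$.

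For $k=0$ we have
\begin{equation}\label{Psi0}
\eta\Psi_0=-\frac{H_0}{\nu\eta-iV},\qquad|\Omega_0|\le|H_0|/\nu .
\end{equation}
Splitting at $|\eta|=1/\mu$ now gives the logarithmic bound for all modes.
\end{proof}

\subsection{Bounds on the high modes}
Let $\norm z,\norm{\tilde z}\le1$. By \eqref{W1}, Young's inequality and Lemma \ref{lem:linear},
\begin{equation}\label{crude1}
\delta^2\norm{\Psi_x\tilde\Phi_y}_1\le C_*,\qquad\delta^2\norm{\Psi_y\tilde\Phi_x}_1\le C_*\delta^{\frac12}|\log\delta|,\qquad\delta^2\norm{Q(\Psi,\tilde\Psi)}_Y\le C_*\delta^2|\log\delta|^2 .
\end{equation}
In the last bound, the supremum norm is placed on a factor with nonzero $k$. By \eqref{W3} and $\rho^{-2}=\delta/R$, for any $F,\tilde F\in X$,
\begin{equation}\label{crude2}
\delta^2\norm{Q(F,\tilde F)}_Y\le CR^{-1}\norm F_X\norm{\tilde F}_X .
\end{equation}
Here the $L^1$ part of the norm uses $|q|\le|\xi_1||\xi_2|$.

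The zero mode of $G$ is $-\delta^2\de_y(\Psi_x\tilde\Phi)_0$. Hence
\begin{equation}\label{Theta0}
\Theta^\circ_0=\frac{G_0}{\delta^2\eta(\delta\eta-iv)}=\frac{-i(\Psi_x\tilde\Phi)_0}{\delta\eta-iv}.
\end{equation}
The first expression gives $(\delta^2|\eta|+\mu\eta^2)|\Theta_0^\circ|\le C|G_0|$. The second involves only nonzero modes of $\tilde\Phi$, and gives $\norm{\Theta^\circ_0}_\infty+\norm{\de_\eta\Theta_0^\circ}_1\le C_*$. Therefore
\begin{equation}\label{crude3}
\norm{\Theta^\circ}_X\le C\norm G_1+C_*\delta^{\frac12},\qquad\norm{\de_x\Theta^\circ}_Y\le\norm{\Theta^\circ}_X .
\end{equation}

Next apply \eqref{W2} with $\eta_1=-\eta_2$. Since $|k|\le2\langle k_1\rangle\langle k_2\rangle$, it gives
\[
|k|m_k\,\eta_2^2\le C\gamma\,w_1w_2\,(|k_1|+|k_2|)(\rho^{-2}\eta_2^2+|\eta_2|).
\]
As $\gamma\le\sqrt2\gamma_k$, we deduce from \eqref{basic} that
\begin{equation}\label{crude4}
\sum_{k\ne0}\gamma_k^{-1}|k|m_k|T_k|\le CR^{-1}[z][\tilde z].
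\end{equation}
For $|k|\ge2$, condition \eqref{G} gives $|k||g_k|\gamma_k\le\varsigma|g_1|+17/\rho$. Since $R=r^2|g_1|$, this proves \eqref{B4}.

Now truncate $z$ and $\tilde z$ to $|k|\le L$. This does not increase $[z]$ or $[\tilde z]$. In the estimates above, each discarded interaction carries the factor $\gamma\le L^{-1/2}+\rho^{-1}$ from Lemma \ref{lem:w}. So the left-hand sides of \eqref{B1}--\eqref{B3} change by at most $C_*L^{-1/2}+o(1)$. It therefore suffices to prove these three bounds for $z,\tilde z$ supported in $|k|\le L$, with $L$ fixed but arbitrary.

\subsection{Bounds on the low modes}
Let $M\ge1$. Constants $C_L$ depend on $\cK$ and $L$, and constants $C_M$ depend also on $M$. We always let $\delta\to0$ first and $M\to\infty$ afterwards. Note that $w(k,\eta+\sigma)\le C_Mw(k,\eta)$ for $|\sigma|\le M$. We need two observations.

First, let $\norm F_X\le1$ with $F$ supported in $|k|\le L$, and put $\chi=\delta^2\eta F$. For $|\sigma|\le M$,
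\begin{equation}\label{equi}
\sup_{k,\eta_0}\int_{\eta_0-M}^{\eta_0+M}w\,\delta^2|\xi||F_k|\,\dd\eta+\norm{\chi(\cdot-\sigma)-\chi}_1\le C_M\delta^{\frac14}.
\end{equation}
Indeed, on $|\eta|\ge\delta^{-5/4}$ we have $\delta^2|\xi|\le\delta^{1/4}\mu p$. On $|\eta|\le2\delta^{-5/4}$ we use $\norm F_\infty+\norm{\de_\eta F}_1\le\delta^{-1/2}$.

Second, we can decompose
\begin{equation}\label{split}
\Phi-\Phi^\flat=\Phi^a+\Phi^b,\qquad\norm{\Phi^a}_\infty\le C_M,\qquad\norm{\Phi^b}_X\le C_L/M+C_M\delta^2,
\end{equation}
with $\Phi^a$ supported in $|\eta|\le M$. To see this, write
\[
(\Phi-\Phi^\flat)_k=ik\int\Psi_k(\sigma)\,(\cS\dirac_\sigma-\cS\dirac_0)\,\dd\sigma,\qquad w|\Psi_k|\le C_*/p .
\]
The region $|\sigma|>M$ contributes at most $C_L/M$ in $X$. For $|\sigma|\le M<|\eta|$, formula \eqref{S} shows that $\cS\dirac_\sigma-\cS\dirac_0$ is $\cS\dirac_0$ times a constant of size at most $C_M\delta^2$. The remaining region, $|\sigma|,|\eta|\le M$, defines $\Phi^a$.

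\medskip\noindent$\bullet$ \textit{Proof of \eqref{B1}.}
We write
\[
G+\delta^2f_x\tilde\Phi^\flat_y=\delta^2\Psi_y\tilde\Phi_x-\delta^2f_x(\tilde\Phi-\tilde\Phi^\flat)_y-\delta^2(\Psi-f)_x\tilde\Phi_y .
\]
The first term is $o(1)$ by \eqref{crude1}, and the second by \eqref{split}. With $\chi=\delta^2\eta\tilde\Phi$, the third is a finite sum of terms
\[
k_1\int\Psi_{k_1}(\sigma)\big(\chi_{k_2}(\eta-\sigma)-\chi_{k_2}(\eta)\big)\dd\sigma .
\]
By \eqref{W1} and $w(k_1,0)\le w(k_1,\sigma)$, the region $|\sigma|>M$ contributes at most $C_L/M$. The rest is at most $C_M\delta^{1/4}$ by \eqref{equi}. This proves the first bound in \eqref{B1}. The second follows from \eqref{crude3}, \eqref{W1} and \eqref{basic}.

\medskip\noindent$\bullet$ \textit{Proof of \eqref{B2}.}
We claim that
\begin{equation}\label{Qflat}
\delta^2\norm{Q(\Phi,\tilde\Phi)-Q(\Phi^\flat,\tilde\Phi^\flat)}_Y=o(1).
\end{equation}
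The $L^1$ part of the norm is $O(\delta)$. For the supremum part, insert \eqref{split}. Terms containing $\Phi^b$ or $\tilde\Phi^b$ are small by \eqref{crude2}. On the support of $\Phi^a$ we have $|q|\le C_M|\xi_2|$, so terms containing $\Phi^a$ are at most $C_M\delta^{1/4}$ by \eqref{equi}. The same holds for $\tilde\Phi^a$. This proves \eqref{Qflat}. Now \eqref{B2} follows from \eqref{crude1}, \eqref{crude2}, \eqref{crude3} and \eqref{B1}.

\medskip\noindent$\bullet$ \textit{Proof of \eqref{B3}.}
Fix $0<|k|\le2L$. Both $m_k\norm{H^\circ_k}_{L^\infty}$ and $m_k|T_k|$ are bounded. By Lemma \ref{lem:volterra} and \eqref{gain}, it suffices to show that, for every $M$,
\begin{equation}\label{local}
m_k\sup_{|\eta|\le M}\Big|H^\circ_k(\eta)-\beta^2\frac{k\eta}pT_k\Big|=o(1).
\end{equation}

We begin with $\Theta^\circ_k(\eta)$, which is bounded by the integral of $|G_k|$ over the past of $\eta$. Let $M'\ge M$. By \eqref{B1} and \eqref{equi}, $m_k\int_{|\sigma|\le M'}|G_k|=o(1)$. On the rest of the past, $\ell\ge M'/(2L)$ for small $\delta$, so this part contributes at most $C_L/M'$. Hence $m_k\Theta_k^\circ(\eta)=o(1)$.

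By \eqref{crude1} and \eqref{Qflat}, it remains to compare $\delta^2Q(\Phi^\flat,\tilde\Phi^\flat)_k$ with $k\eta T_k/p$. Consider one pair $(k_1,k_2)$. By symmetry we may assume $k_1\ne0$. For $|\eta_1+\eta_2|\le M$ we have
\[
\Big|q-\frac{k\eta}p\eta_2^2\Big|\le C_M(1+|\eta_2|),\qquad m_k\le\frac{C_M\,w_1w_2}{(1+|\eta_2|)(1+\delta|\eta_2|)} .
\]
The second bound follows from \eqref{W1} if $|\eta_2|\le2M$. Otherwise it follows from \eqref{W2} and the last factor in \eqref{w}.

Replacing $q$ by $k\eta\,\eta_2^2/p$ in \eqref{local} therefore costs at most
\[
C_M\delta^2\norm{\Phi^\flat_{\ne}}_1\norm{\tilde\Phi^\flat}_\infty\le C_M\,\delta^2\,\delta^{-1}\,\delta^{-\frac12}.
\]
Also $m_k\delta^2\eta_2^2\le C_M\delta\,w_1w_2$. So replacing $\Phi^\flat_{k_1}(\eta-\eta_2)$ by $\Phi^\flat_{k_1}(-\eta_2)$ costs at most
\[
C_M\delta\norm{\de_\eta\Phi^\flat_{\ne}}_1\norm{\tilde\Phi^\flat}_\infty\le C_M\delta^{\frac12}.
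\]
After these two replacements, the sum over pairs equals $k\eta T_k/p$. This proves \eqref{local} and completes the proof of Proposition \ref{prop:B}.\qed

\end{document}
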